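\documentclass[11pt,reqno]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathscr H}
\newcommand{\bH}{\mathbf H}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Stable-like processes with critically correlated drifts]{Scaling limits of stable-like processes with critically correlated divergence free drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
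We study an $\alpha$-stable process, $1<\alpha<2$, advected by a divergence free Gaussian drift whose correlations decay at the critical rate $|x|^{-2(\alpha-1)}$. In every dimension $d\ge2$ and at every strength of the disorder, the quenched law and the heat kernel have a scaling limit. The limit is random and is not a semimartingale. It solves an equation with a self-similar distributional drift, which we construct from every starting point. For more slowly decaying correlations we show that homogenization fails, and we bound the displacement from below with the Bouchaud--Georges exponent.
\end{abstract}
\maketitle

\section{Introduction and results}

\subsection{Background}

A particle diffusing in a random incompressible flow looks like a Brownian motion on large scales, provided the flow has a stationary stream matrix with enough moments. This was proved by Osada \cite{O} for bounded stream matrices, and by Oelschl\"ager \cite{Oe} and Fannjiang and Komorowski \cite{FK} for unbounded ones; see also the monograph \cite{KLO}.

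Much recent work concerns flows without a stationary stream matrix. The standard example is a Gaussian drift with covariance of order $|x|^{-2(1-h)}$, where $0\le h<1$. Bouchaud and Georges \cite{BG} predicted a displacement of order $t^{1/(2-h)}$ for $h>0$, and a logarithmic correction to diffusion at the critical value $h=0$. The critical case was settled by Cannizzaro, Haunschmid-Sibitz and Toninelli \cite{CHT}, Chatzigeorgiou, Morfe, Otto and Wang \cite{CMOW}, and Armstrong, Bou-Rabee and Kuusi \cite{ABK}. There the limit is still Brownian. In \cite{ABK1} the predicted exponent was confirmed for small $h>0$ by a perturbative renormalization. For general $h$, the variational method of Komorowski and Olla \cite{KO} gives superdiffusivity with a smaller exponent.

For symmetric stable-like processes in ergodic media, homogenization was proved by Kassmann, Piatnitski and Zhizhina \cite{KPZ} and by Chen, Chen, Kumagai and Wang \cite{CCKW}. Chen and Yin \cite{CY} added a divergence free drift with a stationary stream matrix, and showed that it leaves no trace in the limit. Jump kernels with a finite second moment were treated by Chen, Wang and Yin \cite{CWY}. Perturbative predictions for L\'evy flights in random force fields go back to \cite{Fo,Ho}. Under the $\alpha$-stable scaling the critical exponent is $h=2-\alpha$, and none of the rigorous results above reaches it. \emph{Our aim is to find the scaling limit at this critical exponent, with no smallness assumption.}

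The natural candidate is an equation with a distributional drift of regularity just below $1-\alpha$. General theories of stable-driven equations need regularity above $(1-\alpha)/2$, see \cite{CM}, or above $2(1-\alpha)/3$ for enhanced drifts, see \cite{KP}. For divergence free drifts in scale invariant spaces, Maekawa and Miura \cite{MM} constructed fundamental solutions and Delgadino and Smith \cite{DS} proved a priori H\"older estimates. The Gaussian drift is too rough for these results, since it misses $B^{1-\alpha}_{\infty,\infty}$ by the square root of a logarithm. For Brownian noise, critical and supercritical divergence free drifts were studied by Gr\"afner and Perkowski \cite{GP} and Hao and Zhang \cite{HZ}, for absolutely continuous initial laws; see also \cite{CHZ}. We replace a uniform critical bound by a bound on averages over dyadic scales. The Gaussian drift satisfies this condition, and it yields both uniqueness and regularity.

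\subsection{Framework}

Let $d\ge2$, $\alpha\in(1,2)$ and $\gamma:=2-\alpha$, and fix $\eta\in(\gamma/2,\gamma)$. Let $Z$ be the symmetric L\'evy process with generator
\[
\LL_0f(x):={\rm p.v.}\int_{\R^d}(f(x+z)-f(x))\,\nu(dz),\qquad \nu(dz):=|z|^{-d-\alpha}dz .
\]
We fix a mollifier $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$, and write $\rho_\delta:=\delta^{-d}\rho(\cdot/\delta)$.

A \emph{stream matrix} is a function $H$ on $\R^d$ with values in the antisymmetric $d\times d$ matrices, considered up to an additive constant. Its drift is the divergence free distribution $b^H_j:=\sum_l\partial_lH_{jl}$. We study the equation
\begin{equation}\label{sde}
X_t=x+Z_t+A_t,\qquad A_t=\int_0^tb^H(X_r)\,dr .
\end{equation}
Let $\HH_0$ be the set of smooth, compactly supported stream matrices. For $H\in\HH_0$, let $P^H_x$ be the law of $X$ on the Skorokhod space $D:=D([0,\infty);\R^d)$, let $p^H(t,x,y)$ be its continuous transition density, and let $R^H_\lambda$ be its resolvent. The process $\e X_{\e^{-\alpha}t}$ solves \eqref{sde} with the stream matrix
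\[
H^\e(x):=\e^{\gamma}H(x/\e).
\]

As in \cite{CY}, we also allow a weight $\mu\ge\theta_0>0$ in the jump kernel. For $\mu\in L^2_w:=L^2(\R^d;(1+|x|)^{-d-\alpha}dx)$ put
\[
\EE^\mu(u,g):=\frac12\iint(u(x)-u(y))(g(x)-g(y))\frac{\mu(x)\mu(y)}{|x-y|^{d+\alpha}}\,dx\,dy,\qquad \EE:=\EE^1 .
\]
Let $W:=W^{\alpha/2,2}(\R^d)$, with $\|u\|_W^2:=\|u\|_2^2+\EE(u,u)$. If $H\in W^{\gamma/2,2}_{loc}$ and $g\in C_c^\infty$, then $b^H\cdot\nabla g=\sum_{j,l}\partial_l(H_{jl}\partial_jg)$ belongs to the dual space $W^*$, because $\gamma/2-1=-\alpha/2$. For $\lambda>0$ and $f\in L^2$, the resolvent equation is
\begin{equation}\label{res}
\lambda(u,g)+\EE^\mu(u,g)+\langle b^H\cdot\nabla g,u\rangle=(f,g),\qquad g\in C_c^\infty(\R^d).
\end{equation}
An \emph{energy solution} is a function $u\in W$ that satisfies \eqref{res} and $\lambda\|u\|_2^2+\EE^\mu(u,u)\le(f,u)$.

Write $[H]_{\eta,O}$ for the $\eta$-H\"older seminorm on $O$. The number
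\[
M_H(x,r):=r^{\eta-\gamma}[H]_{\eta,B(x,4r)}
\]
measures the strength of the drift relative to the jumps at scale $r$. It satisfies $M_{H^\e}(\e x,\e r)=M_H(x,r)$.

\begin{assumption}\label{a1}
The stream matrix $H$ has the following properties.
\begin{itemize}
\item[(i)] $\displaystyle\Lambda_R:=\sup_{n\ge1}\sup_{|x|\le R}\frac1n\sum_{k=1}^nM_H(x,2^{-k})<\infty$ for every $R>0$.
\item[(ii)] $\displaystyle\liminf_{R\to\infty}R^{-\alpha/2}M_H(0,R)=0$.
\end{itemize}
\end{assumption}

Let $\HH$ be the set of such $H$, with the topology of the seminorms $[\,\cdot\,]_{\eta,B(0,R)}$. It is invariant under translations, scalings and multiplication by real numbers. By (i),
\begin{equation}\label{mod}
|H(x)-H(y)|\le C_{H,R}|x-y|^\gamma\big(1+\log_+|x-y|^{-1}\big),\qquad x,y\in B(0,R).
\end{equation}
Hence $H*\rho_\delta\to H$ in $\HH$ as $\delta\to0$, and $\HH_0$ is dense in the separable metrizable space $\HH$. Our first result is deterministic.

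\begin{theorem}\label{t1}
The maps $(H,x)\mapsto P^H_x$ and $(H,t,x,y)\mapsto p^H(t,x,y)$, $t>0$, have unique jointly continuous extensions from $\HH_0$ to $\HH$. For smooth $H\in\HH$, $P_x^H$ is the law of the classical solution of \eqref{sde}. For every $H\in\HH$ the following hold.
\begin{itemize}
\item[(i)] $(P_x^H)_{x\in\R^d}$ is a conservative strong Markov family. Its transition density is $p^H$, and $p^H(t,x,y)=p^{-H}(t,y,x)\le C(d,\alpha)t^{-d/\alpha}$.
\item[(ii)] Under $P^H_x$ we have $X=x+Z+A$, where $Z$ is a L\'evy process with generator $\LL_0$ in the filtration of $X$. The process $A$ is locally H\"older continuous of an order $\kappa>1/2$, and $A_t=\lim_{\delta\to0}\int_0^tb^{H*\rho_\delta}(X_r)\,dr$ locally uniformly in probability.
\item[(iii)] For $f\in C_c^\infty$, the function $R^H_\lambda f$ is locally H\"older continuous, and it is the only solution in $W$ of \eqref{res} with $\mu=1$.
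\item[(iv)] The family $(P_x^H)_{x\in\R^d}$ determines $b^H$.
\end{itemize}
\end{theorem}

We now describe the random environment. Fix any $\sigma>0$. For $h\in(0,1)$ let $\bH_h$ be the stream matrix whose entries above the diagonal are independent fractional Brownian fields. These are continuous centered Gaussian fields that vanish at $0$ and whose increments have variance $\sigma^2|x-y|^{2h}$. The drift of $\bH_h*\rho$ is smooth, stationary and Gaussian, with covariance of order $|x|^{-2(1-h)}$ at infinity. We write $\Pp,\Ee$ for the law of the environment and set $\bH:=\bH_\gamma$. Then $\bH^\e$ has the law of $\bH$ for every $\e>0$. The main theorem is the following.

\begin{theorem}\label{t2}
Let $H:=\bH*\rho$, and let $X$ solve \eqref{sde} with $x=0$. Almost surely $\bH$ and $H$ belong to $\HH$, and the following hold.
\begin{itemize}
\item[(i)] As $\e\to0$, the quenched law $P_0^{H^\e}$ of $(\e X_{\e^{-\alpha}t})_{t\ge0}$ and the kernel $\e^{-d}p^H(\e^{-\alpha}t,x/\e,y/\e)$ converge jointly in distribution to $P_0^{\bH}$ and $p^{\bH}(t,x,y)$. The topologies are weak convergence on $D$ and locally uniform convergence on $(0,\infty)\times\R^{2d}$.
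\item[(ii)] Almost surely, for all $f\in C_c^\infty$, $\lambda>0$ and bounded $O\subset\R^d$, there are random constants $c,C>0$ such that
\[
\big\|R_\lambda^{H^\e}f-R_\lambda^{\bH^\e}f\big\|_{L^2(O)}\le C\exp\big(-c\sqrt{\log(1/\e)}\big),\qquad0<\e<1/2 .
\]
\item[(iii)] The measure $P_0^{\bH}$ is not deterministic. Almost surely, for every bounded continuous $\Phi$,
\[
\lim_{T\to\infty}\frac1{\log T}\int_{1/T}^1\Phi\big(P_0^{H^\e}\big)\frac{d\e}\e=\Ee\big[\Phi(P_0^{\bH})\big].
\]
In particular, almost surely $P_0^{H^\e}$ has no limit as $\e\to0$.
\item[(iv)] Almost surely, under $P_0^{\bH}$ the process $A$ has infinite variation on every interval. The limit process is not a semimartingale, and its law is singular to that of every L\'evy process.
\end{itemize}
\end{theorem}

For resolvents we can add the unbounded random jump rates of \cite{CY}, and the drift need not be Gaussian.

\begin{theorem}\label{t3}
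Let $\mu\ge\theta_0$ be a stationary ergodic field with $\Ee[\mu(0)^2]<\infty$. Let $H$ be a random stream matrix, which may depend on $\mu$. Suppose that $H^\e$ converges in distribution in $W^{\gamma/2,2}_{loc}$ to an $\HH$-valued limit $\mathbf G$. Let $u^\e$ be any measurable choice of energy solutions of \eqref{res} for the pair $(\mu(\cdot/\e),H^\e)$. Then $u^\e$ converges in distribution in $L^2_{loc}$ to the unique solution $u\in W$ of
\[
\lambda u-\Ee[\mu(0)]^2\LL_0u-b^{\mathbf G}\cdot\nabla u=f .
\]
\end{theorem}

The last theorem concerns correlations that decay more slowly than the critical rate. We write $\bar P,\bar E$ for the annealed law of a process started at $0$.

\begin{theorem}\label{t4}
Let $2-\alpha<h<1$, $H:=\bH_h*\rho$ and $\mu=1$.
\begin{itemize}
\item[(i)] Energy solutions of \eqref{res} for $H^\e$ cannot converge in probability in $L^2_{loc}$ to a nonzero deterministic function.
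\item[(ii)] There is $c>0$ such that $\sum_{k=0}^N2^{-k}\bar E|A_{2^k}|^2\ge c\,2^{Nh/(2-h)}$ for all large $N$. In particular,
\[
\limsup_{t\to\infty}t^{-2/(2-h)}\bar E|A_t|^2>0 .
\]
\end{itemize}
Part {\rm(ii)} also holds for every $h\in(0,1)$ when $Z$ is a Brownian motion.
\end{theorem}

\begin{remark}
(1) Under the assumptions of \cite{CY}, the ergodic theorem and interpolation give $H^\e=O(\e^{\gamma/2})$ in $W^{\gamma/2,2}_{loc}$. So the theorem of \cite{CY} is the case $H=0$ of Proposition \ref{p1}(iii) below. For $H=\bH_h*\rho$ with $h<2-\alpha$, the bound \eqref{gmod} gives $M_H(0,R)\to0$ as $R\to\infty$. Then $H^\e\to0$ in $\HH$, and the limit is $Z$. Thus the Gaussian model homogenizes to the stable process if and only if $h<2-\alpha$.

(2) The proof of Theorem \ref{t2}(i) applies to any $\HH$-valued random $H$ for which $H^\e$ converges in distribution in $\HH$.

(3) For random $\mu$ we only obtain convergence of resolvents. For $h>2-\alpha$ we prove neither a matching upper bound nor a scaling limit.
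\end{remark}

\section{Existence and uniqueness for the solution of \eqref{res}}

We use standard facts about Besov spaces, see \cite{BCD}. Put $s:=1-\eta$, so that $0<s<\alpha/2$. Let $S_j$, $j\ge0$, be the Fourier multiplier with symbol $\varphi(2^{-j}\xi)$. Here $\varphi$ is smooth and radially nonincreasing, equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. Set $\Delta_0:=S_0$, $\Delta_j:=S_j-S_{j-1}$ and $a_j(w):=2^{\alpha j/2}\|\Delta_jw\|_2$. Then $\sum_ja_j(w)^2\asymp\|w\|_W^2$.

Fix $\zeta\in C_c^\infty(B(0,4))$ with $\zeta=1$ on $B(0,3)$. The \emph{localization of $H$ at radius $R$} is $\zeta(\cdot/R)(H-H(0))$. Its drift agrees with $b^H$ on $B(0,3R)$, and its $\eta$-H\"older seminorm on $\R^d$ is at most $C[H]_{\eta,B(0,4R)}$.

Let $G$ be a compactly supported $\eta$-H\"older stream matrix and $b:=b^G$. We need three estimates. First, $\|b\|_{B^{-s}_{\infty,\infty}}\le C[G]_{\eta,\R^d}$. With $\delta_zv:=v(\cdot+z)-v$, the norm of $B^s_{1,1}$ is equivalent to $\|v\|_1+\int_{|z|\le1}\|\delta_zv\|_1|z|^{-d-s}dz$. We have $\|\delta_z(vw)\|_1\le\|v\|_2\|\delta_zw\|_2+\|w\|_2\|\delta_zv\|_2$. Since $2s<\alpha$, duality and the Cauchy--Schwarz inequality in $z$ give
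\begin{equation}\label{prod}
|\langle b,vw\rangle|\le C[G]_{\eta,\R^d}\big(\|v\|_2\|w\|_W+\|w\|_2\|v\|_W\big).
\end{equation}
By density, $\langle b\cdot\nabla g,u\rangle=\langle b,u\nabla g\rangle$ for $u\in W$ and $g\in C_c^\infty$.

Second, put $\Theta_m(b):=2^{-(\alpha-1)m}\|S_{m+2}b\|_\infty$. The product $\Delta_jw\,\nabla\Delta_iv$ has spectrum in $\{|\xi|\le2^{(i\vee j)+2}\}$. As $b$ is divergence free, the derivative may be put on the factor of lower frequency. Bernstein's inequality then gives
\begin{equation}\label{tri}
|\langle b,\Delta_jw\,\nabla\Delta_iv\rangle|\le C\,\Theta_{i\vee j}(b)\,2^{-\gamma|i-j|/2}a_i(v)a_j(w).
\end{equation}
This is the locality of the energy flux, familiar from the work of Cheskidov, Constantin, Friedlander and Shvydkoy \cite{CCFS} on Onsager's conjecture.

Third, the kernel of $\partial_lS_{m+2}$ is a rescaled Schwartz function with mean zero. So for $N\ge1$ and $a\in(0,1]$,
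\begin{equation}\label{theta}
\|\delta_zG\|_\infty\le|z|^\gamma\big(N+\log_+|z|^{-1}\big)^a\ \text{ for all }z\quad\Longrightarrow\quad\Theta_m(b)\le C(N+m)^a .
\end{equation}

\begin{proposition}\label{p1}
Let $\lambda>0$ and $f\in L^2$.
\begin{itemize}
\item[(i)] If $\theta_0\le\mu\in L^2_w$ and $H\in W^{\gamma/2,2}_{loc}$, then \eqref{res} has an energy solution.
\item[(ii)] If $\mu$ is constant and $H\in\HH$, then \eqref{res} has only one solution in $W$.
\item[(iii)] Let $\mu_n\ge\theta_0$ converge weakly in $L^2_w$ to a constant $\bar\mu$, and let $H_n\to H\in\HH$ in $W^{\gamma/2,2}_{loc}$. Then any energy solutions $u_n$ for $(\mu_n,H_n)$ converge, weakly in $W$ and strongly in $L^2_{loc}$, to the solution for $(\bar\mu,H)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf Step 1} We prove (i) by the approximation used in \cite{CY}. Let $g\in C_c^\infty$ and $U_\delta:=\{(x,y):\delta<|x-y|<1/\delta\}$. For small $\delta$,
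\begin{equation}\label{tails}
\iint_{U_\delta^c}(g(x)-g(y))^2\frac{\mu(x)\mu(y)}{|x-y|^{d+\alpha}}\,dx\,dy\le C_g\|\mu\|_{L^2_w}^2\big(\delta^{2-\alpha}+\delta^{\alpha/2}\big).
\end{equation}
For $|x-y|\le\delta$ this follows from $2\mu(x)\mu(y)\le\mu(x)^2+\mu(y)^2$. For $|x-y|\ge1/\delta$ one variable lies in the support of $g$, and we apply the Cauchy--Schwarz inequality in the other. In particular $\EE^\mu(g,g)<\infty$.

Take $H_n\in\HH_0$ with $H_n\to H$ in $W^{\gamma/2,2}_{loc}$. Replace $H$ by $H_n$ in \eqref{res} and add the term $n^{-1}(\nabla u,\nabla g)$. The drift term is antisymmetric. So the Lax--Milgram theorem gives a solution $u_n$, in the completion of $C_c^\infty$, with
\[
\lambda\|u_n\|_2^2+\EE^\mu(u_n,u_n)+n^{-1}\|\nabla u_n\|_2^2=(f,u_n).
\]
Since $b^{H_n}\cdot\nabla g\to b^H\cdot\nabla g$ in $W^*$, any weak limit point of $u_n$ is an energy solution.

{\bf Step 2} We prove (ii). After division by $\mu^2$ we may assume that $\mu=1$. Let $u\in W$ solve \eqref{res} with $f=0$. Take $\chi_1\in C_c^\infty(B(0,2))$ with $\chi_1=1$ on $B(0,1)$. For $R\ge1$ set $\chi:=\chi_1(\cdot/R)$ and $w:=\chi u$, and let $b$ be the drift of the localization of $H$ at radius $R$. Testing \eqref{res} with $g=\chi S_nw$ gives
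\begin{equation}\label{flux}
\Pi_n:=\langle b,w\nabla S_nw\rangle=-\lambda(u,\chi S_nw)-\EE(u,\chi S_nw)-\langle b,u\,(S_nw)\nabla\chi\rangle .
\end{equation}
Since $S_nw\to w$ in $W$, the right side converges by \eqref{prod}. We claim that the limit is zero.

As $\langle b,\nabla(S_nw)^2\rangle=0$, we have $\Pi_n=\sum_{i\le n<j}\langle b,\Delta_jw\,\nabla\Delta_iw\rangle$. By \eqref{mod} and \eqref{theta}, $\Theta_j(b)\le C_{H,R}(j+1)$. Therefore \eqref{tri} yields
\[
\sum_{n\ge0}\frac{|\Pi_n|}{n+1}\le C\sum_{i<j}(j-i)\frac{j+1}{i+1}2^{-\gamma(j-i)/2}a_i(w)a_j(w)\le C\|w\|_W^2 .
\]
In the last step we used $(j+1)/(i+1)\le1+j-i$ and Young's convolution inequality. The harmonic series diverges, so $\lim_n\Pi_n=0$. Thus \eqref{flux} becomes
\begin{equation}\label{loc}
\lambda\|\chi u\|_2^2+\EE(u,\chi^2u)=-\langle b,u^2\chi\nabla\chi\rangle .
\end{equation}
Put $U:=u(R\,\cdot)$. Then $\|U\|_2=R^{-d/2}\|u\|_2$ and $\|U\|_W\le R^{(\alpha-d)/2}\|u\|_W$. Rescaling to $R=1$ and using \eqref{prod}, we bound the right side of \eqref{loc} by
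\[
CR^{d-\alpha}M_H(0,R)\|U\|_2\|U\|_W\le CR^{-\alpha/2}M_H(0,R)\|u\|_W^2 .
\]
Let $R\to\infty$ along a sequence given by Assumption \ref{a1}(ii). Since $\chi^2u\to u$ in $W$, we obtain $\lambda\|u\|_2^2+\EE(u,u)=0$.

{\bf Step 3} We prove (iii), treating the symmetric part as in \cite{CCKW,CY}. The energy inequality bounds $\|u_n\|_W$ and $\EE^{\mu_n}(u_n,u_n)$. Along a subsequence, $u_n\to u$ weakly in $W$ and strongly in $L^2_{loc}$. The drift terms converge as in Step 1. By \eqref{tails} and the Cauchy--Schwarz inequality, the contribution of $U_\delta^c$ to $\EE^{\mu_n}(u_n,g)$ tends to $0$ with $\delta$, uniformly in $n$. The contribution of $U_\delta$ is
\[
\iint_{U_\delta}\frac{u_n(x)(g(x)-g(y))}{|x-y|^{d+\alpha}}\,\mu_n(x)\mu_n(y)\,dx\,dy .
\]
On $U_\delta$ the fraction has bounded support and converges strongly in $L^2$. The product $\mu_n(x)\mu_n(y)$ tends to $\bar\mu^2$ weakly in $L^2_{loc}(\R^{2d})$, as one sees on test functions of product form. Letting $n\to\infty$ and then $\delta\to0$, we get $\EE^{\mu_n}(u_n,g)\to\bar\mu^2\EE(u,g)$. So $u$ solves the limit equation, and by (ii) the whole sequence converges.
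\end{proof}

\section{Construction of the process}

We recall some classical facts for $H\in\HH_0$. The semigroup $T_t^H$ of \eqref{sde} preserves Lebesgue measure, and its adjoint is $T_t^{-H}$. For $v\in L^2$,
\begin{equation}\label{en}
\|T_t^Hv\|_2^2+2\int_0^t\EE(T_r^Hv,T_r^Hv)\,dr=\|v\|_2^2 .
\end{equation}
Nash's argument (see \cite{CKS}), applied to $T^H_t$ and $T^{-H}_t$, uses only these facts and gives
\begin{equation}\label{nash}
p^H(t,x,y)\le C(d,\alpha)t^{-d/\alpha}.
\end{equation}
For $f\in C_c^\infty$, the function $R_\lambda^Hf$ is the energy solution of \eqref{res} with $\mu=1$. As $\alpha>1$, it belongs to $W^{k,2}(\R^d)$ for all $k$.

The constants in the next two lemmas do not depend on $H$. The first lemma uses the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}, which was applied to singular drifts in \cite{GP}.

\begin{lemma}\label{l1}
There is $\kappa>1/2$ such that the following hold for all $H\in\HH_0$ and $x\in\R^d$.
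\begin{itemize}
\item[(i)] Let $G\in\HH_0$ be supported in $B(0,R)$, and put $Y_t:=\int_0^tb^G(X_r)\,dr$. Then
\[
E_x^H\big([Y]^2_{\kappa,[0,T]}\big)\le C_{R,T}[G]_{\eta,\R^d}^2 .
\]
\item[(ii)] Let $r>0$, and let $\tau$ be the exit time from $B(x,2r)$. For $y\in B(x,r)$ and $t>0$,
\[
P_y^H(\tau\le t)\le C\big(1+M_H(x,r)^2\big)\,t\,r^{-\alpha}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume that $[G]_{\eta,\R^d}=1$. Since $s<\alpha/2$, we can fix $p\ge2$ with
\[
\kappa_0:=1-\frac s\alpha-\frac d{\alpha p}>\frac12+\frac1p .
\]
Let $f_j$ be a component of $\Delta_jb^G$. From $\|\delta_zG\|_p\le C_R|z|^\eta$ we get $\|f_j\|_p\le C_R2^{js}$. We first work under the stationary $\sigma$-finite measure $Q:=\int P_y^H\,dy$, with $t\le1$. Minkowski's inequality gives
\begin{equation}\label{low}
\Big\|\int_0^tf_j(X_r)\,dr\Big\|_{L^p(Q)}\le C_R\,t\,2^{js}.
\end{equation}

Suppose now that $t2^{j\alpha}>1$, so that $j\ge1$. The Schwartz function $F:=\LL_0^{-1}f_j$ satisfies $\|\delta_zF\|_p\le C2^{-j\alpha}(1\wedge2^j|z|)\|f_j\|_p$. Consider the martingale
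\[
N_t:=F(X_t)-F(X_0)-\int_0^t(\LL_0+b^H\cdot\nabla)F(X_r)\,dr .
\]
Kunita's inequality \cite[Theorem 4.4.23]{A}, Minkowski's inequality and stationarity give
\[
\|N_t\|_{L^p(Q)}^p\le C\Big(t\int\|\delta_zF\|_p^2\,\nu(dz)\Big)^{p/2}+Ct\int\|\delta_zF\|_p^p\,\nu(dz)\le C(t2^{-j\alpha})^{p/2}\|f_j\|_p^p .
\]
Under $Q$, the path reversed at time $t$ is a stationary solution for $-H$. Its martingale $\hat N_t$ obeys the same bound, and $N_t+\hat N_t=-2\int_0^tf_j(X_r)\,dr$. So for these $j$ the right side of \eqref{low} can be replaced by $C_Rt^{1/2}2^{j(s-\alpha/2)}$. Summing over $j$, we find $\|Y_t\|_{L^p(Q)}\le C_Rt^{1-s/\alpha}$.

By \eqref{nash} and the Markov property, for $t\le r\wedge1$,
\[
\|Y_{r+t}-Y_r\|_{L^p(P_x^H)}\le C_Rr^{-d/(\alpha p)}t^{1-s/\alpha}\le C_Rt^{\kappa_0}.
\]
For arbitrary $r\ge0$ and $t\le1$, apply this to the intervals $[r+2^{-k-1}t,r+2^{-k}t]$, $k\ge0$, and sum. This gives the bound $C_Rt^{\kappa_0}$ again. Kolmogorov's criterion proves (i) for any $\kappa\in(1/2,\kappa_0-1/p)$.

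(ii) By translation and scaling we may take $x=0$ and $r=1$, and we may assume $t\le1$. Let $G$ be the localization of $H$ at radius $1$. Then $A=Y$ up to time $\tau$. Hence $\tau\le t$ implies that $|Z|$ or $|Y|$ reaches $1/2$ by time $t$. The first event has probability at most $Ct$. By (i), the second has probability at most $CM_H(0,1)^2t^{2\kappa}$.
\end{proof}

The second lemma adapts the oscillation argument of Bass and Levin \cite{BL}. Scales at which the drift is large are skipped.

\begin{lemma}\label{l2}
For every $\Lambda>0$ there is $\beta>0$ with the following property. Let $H\in\HH_0$, and suppose that $M_H(x,2^{-k})\le\Lambda$ for at least half of the indices $k\in\{1,\dots,N\}$. Then for $f\in C_c^\infty$ with $\|f\|_\infty\le1$,
\[
\osc_{B(x,2^{-N})}R_\lambda^Hf\le(1+4/\lambda)\,2^{-\beta N}.
\]
\end{lemma}

\begin{proof}
Put $u:=R^H_\lambda f$. Let $r$ satisfy $M_H(x,r)\le\Lambda$, let $\tau$ be the exit time from $B(x,2r)$, and let $y\in B(x,r)$. Any jump longer than $4r$ leaves the ball. Together with Lemma \ref{l1}(ii) this gives
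\[
c(1+\Lambda^2)^{-1}r^\alpha\le E_y^H\tau\le Cr^\alpha .
\]
Let $\pi_y$ be the law of $X_\tau$. By the L\'evy system formula, outside $B(x,3r)$ it has the density $z\mapsto E_y^H\int_0^\tau|z-X_t|^{-d-\alpha}dt$. Hence there is $q=q(\Lambda)\in(0,1)$ such that $\pi_y$ dominates $q$ times the uniform distribution on $B(x,4r)\setminus B(x,3r)$. Moreover $\pi_y(B(x,R)^c)\le C(r/R)^\alpha$ for $R\ge4r$. Since $|f-\lambda u|\le2$, Dynkin's formula gives $|u(y)-\int u\,d\pi_y|\le Cr^\alpha$.

Let $K=2^m\ge4$. Keeping every $m$-th of the good dyadic scales, we find radii $1\ge r_1>\dots>r_n\ge2^{-N}$ with
\[
n\ge N/(2m),\qquad r_{k+1}\le r_k/K,\qquad M_H(x,r_k)\le\Lambda .
\]
Put $r_0:=\infty$ and $o_k:=\osc_{B(x,r_k)}u$. Let $k\ge2$, $r=r_k$ and $y,y'\in B(x,r_k)$. Couple $V\sim\pi_y$ and $V'\sim\pi_{y'}$ so that $V=V'$ with probability at least $q$. We have
\[
|u(V)-u(V')|\le o_{k-1}\mathbf 1_{\{V\ne V'\}}+\sum_{i=1}^{k-1}o_{i-1}\mathbf 1_{\{V\text{ or }V'\notin B(x,r_i)\}} .
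\]
Taking expectations gives
\[
o_k\le(1-q)o_{k-1}+C\sum_{i=1}^{k-1}K^{-\alpha(k-i)}o_{i-1}+CK^{-\alpha(k-1)}.
\]
Let $\theta:=1-q/2$. The bound $o_k\le(1+4/\lambda)\theta^k$ holds for $k=0,1$. It propagates by induction if $2C\sum_{i\ge1}(K^{-\alpha}/\theta)^i\le q/2$, and this holds for large $K=K(\Lambda)$. Taking $k=n$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t1}$]
Let $H\in\HH$. Take any $H_n\in\HH_0$ with $H_n\to H$, and any $x_n\to x$. We show that the laws and the kernels converge, to limits that do not depend on these sequences. Since $\HH_0$ is dense, a diagonal argument then shows that the limits are continuous on $\HH$. As in \cite{GP}, the limit is identified through uniqueness for the resolvent equation.

{\bf Step 1} We prove tightness. Let $\tau_R$ be the exit time from $B(0,2R)$. By Lemma \ref{l1}(ii),
\begin{equation}\label{cont}
\limsup_{n\to\infty}\sup_{|y|<R}P_y^{H_n}(\tau_R\le T)\le CT\big(1+M_H(0,R)^2\big)R^{-\alpha}.
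\end{equation}
By Assumption \ref{a1}(ii), the right side tends to $0$ along a sequence $R\to\infty$. Before time $\tau_R$, the process $A$ is the additive functional of the localization of $H_n$ at radius $R$. So by Lemma \ref{l1}(i) the variables $[A]_{\kappa,[0,T]}$ are tight under $P^{H_n}_{x_n}$. Hence the laws of $(X,Z,A)$ are tight. Every limit point satisfies $X=x+Z+A$ with $A$ locally $\kappa$-H\"older. In particular $X$ is almost surely continuous at each fixed time.

{\bf Step 2} We identify the limit. Let $f\in C_c^\infty$ and $u_n:=R_\lambda^{H_n}f$. By Proposition \ref{p1}, $u_n$ converges in $L^2_{loc}$ to the unique solution $u\in W$ of \eqref{res}.

Fix $R$ and $N$. For $|y|\le R$, at least half of the numbers $M_H(y,2^{-k})$, $1\le k\le N$, are at most $2\Lambda_R$. For large $n$ the same holds for $H_n$ with the bound $2\Lambda_R+1$, uniformly in $|y|\le R$. Lemma \ref{l2} gives
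\[
\limsup_{n\to\infty}\sup_{|y|\le R}\osc_{B(y,2^{-N})}u_n\le C2^{-\beta N},
\]
with $\beta>0$ and $C$ independent of $N$. The averages of $u_n$ over these balls converge uniformly in $|y|\le R$. So $u_n\to u$ locally uniformly, and $u$ is locally H\"older continuous.

Now let $f_n$ be uniformly bounded continuous functions that converge locally uniformly to $f$. Approximate $f$ on $B(0,2R)$ by functions in $C_c^\infty$ and use \eqref{cont}. This shows that $R^{H_n}_\lambda f_n$ converges locally uniformly, to a limit that depends only on $H$, $\lambda$ and $f$. By iteration, for $f_1,\dots,f_m\in C_b$ the quantity
\[
\int_{\R_+^m}e^{-\sum_i\lambda_it_i}E^{H_n}_{x_n}\Big[\prod_{i=1}^mf_i(X_{t_1+\dots+t_i})\Big]dt=R^{H_n}_{\lambda_1}\big(f_1R^{H_n}_{\lambda_2}(f_2\cdots R^{H_n}_{\lambda_m}f_m)\big)(x_n)
\]
has a limit that does not depend on the sequences. These Laplace transforms determine a law on $D$. Thus $P_{x_n}^{H_n}$ converges, and we call the limit $P^H_x$. This also proves (iii).

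As $x_n\to x$ was arbitrary, $T_t^{H_n}f\to T_t^Hf$ locally uniformly for $f\in C_b$. So the Markov property passes to the limit and $T_t^H$ preserves $C_b$, which gives the strong Markov property. If $H$ is smooth, take for $H_n$ its localization at radius $n$. Then \eqref{cont} shows that the classical solution does not explode and has law $P_x^H$.

{\bf Step 3} We prove (ii). In any limit from Step 1, $Z$ has the same jumps as $X$. By symmetry of $\nu$,
\begin{equation}\label{jumps}
Z_t=\lim_{\delta\downarrow0}\sum_{r\le t}(X_r-X_{r-})\mathbf 1_{\{|X_r-X_{r-}|>\delta\}} .
\end{equation}
So $Z$ and $A$ are adapted functionals of $X$. The independence of $Z_{t+\cdot}-Z_t$ from $(X_r)_{r\le t}$ survives the weak limit. Apply Lemma \ref{l1}(i) to the localization of $H_n-H*\rho_\delta$ at radius $R$, and let $n\to\infty$. For $a>0$ and $R>|x|$ we obtain
\[
P_x^H\Big(\sup_{t\le T}\Big|A_t-\int_0^tb^{H*\rho_\delta}(X_r)\,dr\Big|>a\Big)\le\frac{C_{R,T}}{a^2}[H-H*\rho_\delta]_{\eta,B(0,4R)}^2+CT\frac{1+M_H(0,R)^2}{R^\alpha}.
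\]
Let $\delta\to0$, and then $R\to\infty$ along a suitable sequence.

{\bf Step 4} We treat the heat kernel. The bound \eqref{nash} and the duality of $T^H_t$ and $T^{-H}_t$ pass to the limit. So under $P_x^H$ the variable $X_r$ has a density $q^H_{r,x}\le Cr^{-d/\alpha}$, and $q^H_{r+t,x}=T_t^{-H}q^H_{r,x}$. Therefore
\[
p^H(t,x,y):=\big(q^H_{r,x},q^{-H}_{t-r,y}\big)
\]
does not depend on $r\in(0,t)$. It is a version of $q^H_{t,x}(y)$, and it has the properties in (i).

Let $t_n\to t>0$ and $y_n\to y$. By \eqref{en} and \eqref{nash} there are $r_n\in[t/4,t/2]$ such that $q^{H_n}_{r_n,x_n}$ is bounded in $W$. These functions are also uniformly bounded and tight, so they are relatively compact in $L^2(\R^d)$. Pass to a subsequence with $r_n\to r$. By Step 2,
\[
q^{H_n}_{r_n,x_n}\to q^H_{r,x}\ \text{ strongly in }L^2,\qquad q^{-H_n}_{t_n-r_n,y_n}\to q^{-H}_{t-r,y}\ \text{ weakly in }L^2 .
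\]
Hence $p^{H_n}(t_n,x_n,y_n)\to p^H(t,x,y)$. The limit does not depend on the subsequence.

{\bf Step 5} We prove (iv). Let $f\in C_c^\infty$, $\lambda\ge1$ and $v:=\lambda R_\lambda^{H_n}f-f$. Then
\[
\lambda\|v\|_2^2+\EE(v,v)=(\LL_0f+b^{H_n}\cdot\nabla f,v)\le C\|v\|_W ,
\]
with $C$ independent of $n$ and $\lambda$. So $\|v\|_W\le C$ and $\|v\|_2\le C\lambda^{-1/2}$. Letting $n\to\infty$ and then $\lambda\to\infty$, we see that $\lambda R_\lambda^Hf\to f$ weakly in $W$. If $H$ and $H'$ give the same family of laws, then \eqref{res} yields $\langle(b^H-b^{H'})\cdot\nabla g,R_\lambda^Hf\rangle=0$. Hence $\langle b^H-b^{H'},f\nabla g\rangle=0$ for all $f,g\in C_c^\infty$, and so $b^H=b^{H'}$.
\end{proof}

\section{Proof of Main Theorem}

\begin{lemma}\label{l3}
Almost surely $\bH\in\HH$. Moreover, for each $h\in(0,1)$ there is a finite random $C$ such that
\begin{equation}\label{gmod}
|\bH_h(x)-\bH_h(y)|\le C|x-y|^h\sqrt{\log\big(2+|x|+|y|+|x-y|^{-1}\big)},\qquad x\ne y .
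\end{equation}
\end{lemma}

\begin{proof}
The law of $M_{\bH}(x,r)$ does not depend on $(x,r)$. It has Gaussian tails, by the theorems of Kolmogorov and Fernique. So Assumption \ref{a1}(ii) follows from Fatou's lemma. By the Borel--Cantelli lemma,
\[
M_{\bH}(2^kz,2^k)\le C\sqrt{\log(2+|z|+|k|)},\qquad k\in\mathbb Z,\ z\in d^{-1/2}\mathbb Z^d .
\]
This gives \eqref{gmod} for $h=\gamma$. The same proof, with any H\"older exponent below $h$, covers the other values of $h$.

We turn to Assumption \ref{a1}(i). The sum $F_n(x):=\sum_{k=0}^{n-1}M_{\bH}(x,2^{-k})$ has mean $Cn$. It is the supremum of the centered Gaussian variables
\[
\sum_{k=0}^{n-1}2^{k(\gamma-\eta)}\,\frac{\langle e_k,\bH(y_k)-\bH(z_k)\rangle}{|y_k-z_k|^\eta},
\]
taken over unit matrices $e_k$ and points $y_k\ne z_k$ in $B(x,4\cdot2^{-k})$. The entries of $\bH$ have spectral density $c\sigma^2|\xi|^{-d-2\gamma}$. With $\psi(t):=\min(t^{\eta-\gamma},t^{1-\gamma})$ we have
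\[
2^{k(\gamma-\eta)}\frac{|e^{i\xi\cdot y_k}-e^{i\xi\cdot z_k}|}{|y_k-z_k|^\eta}\,|\xi|^{-\gamma}\le C\psi(2^{-k}|\xi|).
\]
The function $\psi$ decays like a power at $0$ and at $\infty$, so $\sum_k\psi(2^{-k}|\xi|)\le C$. Therefore each of these Gaussian variables has variance at most
\[
C\int\Big(\sum_{k<n}\psi(2^{-k}|\xi|)\Big)^2\frac{d\xi}{|\xi|^d}\le C\sum_{k<n}\int\psi(2^{-k}|\xi|)\frac{d\xi}{|\xi|^d}\le Cn .
\]
The Borell--TIS inequality gives $\Pp(F_n(x)>\Ee F_n(x)+an)\le e^{-ca^2n}$.

Take a $2^{-n}$-net of $B(0,R)$ with at most $C_R2^{nd}$ points, and choose $a$ large. By the Borel--Cantelli lemma, almost surely $F_n\le Cn$ on the net for all large $n$. If $|x-x'|\le2^{-n}$ and $1\le k\le n$, then $M_{\bH}(x,2^{-k})\le2M_{\bH}(x',2^{1-k})$. Hence $\Lambda_R<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{t2}$]
{\bf Step 1} We prove (i). By Lemma \ref{l3}, $\bH$ and its mollifications belong to $\HH$. We have $H^\e=\bH^\e*\rho_\e$. This has the law of $\bH*\rho_\e$, which tends to $\bH$ in $\HH$. Theorem \ref{t1} and the continuous mapping theorem give (i).

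{\bf Step 2} We prove (ii). The constants in this step are random but do not depend on $\e$, which we may assume to be small. Put $R:=1/\e$ and $N:=\log_2R$, and let $G$ be the localization of $\bH^\e$ at radius $R$. By \eqref{gmod},
\[
\|\delta_zG\|_\infty\le C|z|^\gamma\big(N+\log_+|z|^{-1}\big)^{1/2},\qquad z\in\R^d .
\]
For $0<\delta\le\e$ let $b_\delta$ be the drift of $G*\rho_\delta\in\HH_0$, and let $u_\delta:=R_\lambda^{G*\rho_\delta}f$. By \eqref{theta} and Bernstein's inequality,
\begin{equation}\label{th2}
\Theta_m(b_\delta)\le C\sqrt{N+m},\qquad\Theta_m(b_\delta-b_\e)\le C(1\wedge2^{m-N})\sqrt{N+m}.
\end{equation}

We first show that $u_\delta$ has little energy at high frequencies. For small $\theta>0$ put $\omega_j:=\exp(\theta(\sqrt{N+j}-\sqrt N))$. For $i\le j$,
\begin{equation}\label{wt}
\omega_j-\omega_i\le\frac{\theta(j-i)}{\sqrt{N+j}}\,\omega_j,\qquad\omega_j\le e^{\theta(j-i)/2}\sqrt{\omega_i\omega_j}.
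\end{equation}
Write $a_j:=a_j(u_\delta)$ and $J:=\sum_j\omega_ja_j^2$. This is finite because $u_\delta\in W^{k,2}$ for all $k$. Test the equation for $u_\delta$ with $\sum_j\omega_j\Delta_ju_\delta$. The symbols of the $\Delta_j$ lie in $[0,1]$, so the symmetric terms are at least $cJ$. The source term is at most $\|u_\delta\|_2\sum_j\omega_j\|\Delta_jf\|_2\le C$. By antisymmetry, \eqref{tri}, \eqref{th2} and \eqref{wt}, the drift term is bounded by
\begin{align*}
\sum_{i<j}(\omega_j-\omega_i)\big|\langle b_\delta,\Delta_ju_\delta\nabla\Delta_iu_\delta\rangle\big|
&\le C\theta\sum_{i<j}(j-i)e^{\theta(j-i)/2}2^{-\gamma(j-i)/2}\sqrt{\omega_i\omega_j}\,a_ia_j\le C\theta J .
\end{align*}
Fixing $\theta$ small, we get $J\le C$, uniformly in $\delta$ and $\e$.

Next subtract the equations for $u_\delta$ and $u_\e$, and test with $u_\delta-u_\e$. By antisymmetry, \eqref{tri}, \eqref{th2}, \eqref{wt} and the bound on $J$,
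\[
\lambda\|u_\delta-u_\e\|_2^2\le\big|\langle b_\delta-b_\e,u_\delta\nabla u_\e\rangle\big|\le C\sup_{m\ge0}\frac{(1\wedge2^{m-N})\sqrt{N+m}}{\omega_m}\le Ce^{-c\sqrt N}.
\]
For the last inequality, consider $m\le N/2$ and $m>N/2$ separately.

Finally we remove the localization. On $B(0,2R)$ we have $G*\rho_\delta=\bH^\e*\rho_\delta$, and $M_{G*\rho_\delta}(0,R)\le C\sqrt N$. So Lemma \ref{l1}(ii) gives $|u_\delta-R_\lambda^{\bH^\e*\rho_\delta}f|\le CN\e^\alpha$ on $B(0,R)$. Therefore
\[
\big\|R_\lambda^{\bH^\e*\rho_\delta}f-R_\lambda^{H^\e}f\big\|_{L^2(O)}\le Ce^{-c\sqrt N}.
\]
Letting $\delta\to0$ and using Theorem \ref{t1}, we obtain (ii).

{\bf Step 3} We prove (iii). Suppose that $P_0^{\bH}$ is almost surely equal to a fixed law. The field $\bH$ has stationary increments and $x\mapsto P_x^{\bH}$ is continuous. So almost surely every $P_x^{\bH}$ is the translate of that law by $x$. By Theorem \ref{t1}(iv), $b^{\bH}$ is then deterministic, which is false.

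For fixed $x,y$, the covariance of $\bH^\e(x)$ and $\bH(y)$ is $O(\e^\gamma+\e^{1-\gamma})$. Hence the Gaussian flow $t\mapsto\bH^{e^{-t}}$ is mixing. By Birkhoff's theorem, the measures $(\log T)^{-1}\int_{1/T}^1\delta_{\bH^\e}\,d\e/\e$ almost surely converge weakly to the law of $\bH$.

Let ${\rm dist}$ be a bounded metric for $\HH$, and put $\Psi_\delta(G):=\sup_{\e\le\delta}{\rm dist}(G*\rho_\e,G)$. Then ${\rm dist}(H^\e,\bH^\e)\le\Psi_\delta(\bH^\e)$ for $\e\le\delta$, and $\Ee\Psi_\delta(\bH)\to0$ as $\delta\to0$. By Birkhoff's theorem again, the logarithmic average of ${\rm dist}(H^\e,\bH^\e)$ tends to $0$. So we may replace $\bH^\e$ by $H^\e$ in the measures above. The continuity of $G\mapsto P_0^G$ now gives (iii).

{\bf Step 4} We prove (iv). Under $\bar P:=\Ee[P_0^{\bH}]$ the pair $(X,A)$ is self-similar of index $1/\alpha$. It also has stationary increments. Indeed, for bounded measurable $g$, Theorem \ref{t1}(i) gives
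\[
\Ee\int p^{\bH}(t,0,y)\,g(\bH(\cdot+y))\,dy=\Ee\Big[g(\bH)\int p^{\bH}(t,-y,0)\,dy\Big]=\Ee\,g(\bH).
\]
Let $\Gamma$ be the event that $t^{-1/\alpha}A_t\to0$ as $t\downarrow0$. By Blumenthal's law, $P_0^{\bH}(\Gamma)\in\{0,1\}$. This variable is invariant under the scaling flow, so $\bar P(\Gamma)\in\{0,1\}$. If $\bar P(\Gamma)=1$, self-similarity forces $A\equiv0$, and this contradicts (iii). Hence $\bar P(\Gamma)=0$.

By stationarity and Fubini's theorem, $\bar P$-almost surely the path shifted to time $t$ lies outside $\Gamma$ for almost every $t$. As $1/\alpha<1$, $A$ is not differentiable at such $t$. So $A$ has infinite variation on every interval.

Since $\kappa>1/2$, the quadratic variation of $A$ vanishes. A continuous semimartingale with this property has finite variation. Thus $A$ is not a semimartingale, and neither is $X=Z+A$. For a L\'evy process, subtracting the limit \eqref{jumps}, when it exists, leaves a possibly degenerate Brownian motion with drift. Such a path is either linear or not $\kappa$-H\"older. This proves the singularity.
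\end{proof}

\begin{proof}[Proof of Theorem $\ref{t3}$]
Put $\mu^\e:=\mu(\cdot/\e)$. By the ergodic theorem, almost surely $\mu^\e\to\Ee[\mu(0)]$ weakly in $L^2_{loc}$, and hence strongly in $W^{-1,2}_{loc}$. The expectation of $\|\mu^\e\|^2_{L^2_w}$ is finite and does not depend on $\e$. The functions $u^\e$ lie in a fixed compact subset of $L^2_{loc}$.

So every sequence $\e_n\to0$ has a subsequence along which $(\mu^\e,\|\mu^\e\|_{L^2_w},H^\e,u^\e)$ converges in distribution. By Skorokhod's representation we may assume that it converges almost surely. Then $\mu^\e\to\Ee[\mu(0)]$ weakly in $L^2_w$, and Proposition \ref{p1}(iii) identifies the limit of $u^\e$.
\end{proof}

\section{Proof of Theorem \ref{t4}}

\begin{proof}
{\bf Step 1} We prove (i). Suppose that energy solutions $u^\e$ converge in probability to a deterministic $u$. They are bounded in $W$, so $u\in W$. By \eqref{res}, $\langle b^{H^\e}\cdot\nabla g,u^\e\rangle$ is bounded for each $g\in C_c^\infty$.

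The field $\e^{h-\gamma}H^\e$ converges in distribution to $\bH_h$ in $W^{\gamma/2,2}_{loc}$, and $h>\gamma$. So almost surely
\[
0=\langle b^{\bH_h}\cdot\nabla g,u\rangle=-\sum_{j<l}\big\langle(\bH_h)_{jl},\,\partial_jg\,\partial_lu-\partial_lg\,\partial_ju\big\rangle .
\]
The entries are independent and have positive spectral density. Hence $\partial_jg\,\partial_lu=\partial_lg\,\partial_ju$ for all $g$, $j$ and $l$. Taking $g=x_j$ on a large ball gives $\nabla u=0$, and so $u=0$.

{\bf Step 2} We prove (ii), with $\alpha=2$ standing for Brownian noise. The mean flux through a large ball must be carried by the particles. We compare this flux with their displacement by the dyadic refinement used for Young integrals \cite{Y}.

The drift $b:=b^H$ is smooth and stationary, and it grows sublinearly by \eqref{gmod}. So \eqref{sde} has a global flow, which preserves Lebesgue measure. It follows that the environment seen from the particle is stationary (see \cite{KLO}). In particular $(X,A)$ has stationary increments under $\bar P$, and $\bar E|b(X_t)|^2=\Ee|b(0)|^2$. Put
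\[
m(t):=(\bar E|A_t|^2)^{1/2},\qquad D_k:=2^{-k}m(2^k)^2,\qquad S:=\sum_{k=0}^ND_k,\qquad T:=2^N,\qquad L:=T^{1/(2-h)} .
\]

Let $V:=\int\rho_Lb\,dx$. By scaling, $L^{1-h}V$ converges in distribution to a nonzero Gaussian vector. Hence $\Ee|V|\ge cL^{h-1}$ for large $N$. For a functional $F$ of $(X,A)$ set
\[
\|F\|:=\Ee\int E_x^H|F(X,A)|\,dx=\bar E\int|F(x+X,A)|\,dx ,
\]
where the equality follows from the stationarity of $b$. Let $I:=\int_0^T\rho_L(X_t)\,dA_t$. The invariance of Lebesgue measure gives $\int E_x^H[I]\,dx=TV$. Therefore
\begin{equation}\label{lower}
\|I\|\ge cTL^{h-1}.
\end{equation}

We bound $\|I\|$ from above through the Riemann sums
\[
I_k:=\sum_{0\le i<T2^{-k}}\rho_L(X_{i2^k})\big(A_{(i+1)2^k}-A_{i2^k}\big),\qquad0\le k\le N .
\]
We have $\|\delta_z\rho_L\|_1\le C(1\wedge|z|/L)$ and $E[1\wedge|Z_t|^2/L^2]\le CtL^{-\alpha}$. So for any functional $Y$ of $A$, the Cauchy--Schwarz inequality gives
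\begin{equation}\label{cs}
\big\|(\rho_L(X_{r+t})-\rho_L(X_r))Y\big\|\le C\big(m(t)/L+t^{1/2}L^{-\alpha/2}\big)(\bar E|Y|^2)^{1/2}.
\end{equation}
The difference $I_k-I_{k+1}$ is a sum of $T2^{-k-1}$ terms of this form. In each of them $t=2^k$, and $Y$ is an increment of $A$ over a time $2^k$. Hence
\[
\|I_k-I_{k+1}\|\le CT\big(D_k/L+\sqrt{D_k}\,L^{-\alpha/2}\big).
\]
Using \eqref{cs} with $t\le1$ and $Y=b(X_{r+t})$, we get $\|I-I_0\|\le CTL^{-\alpha/2}$. Also $\|I_N\|\le m(T)\le\sqrt{TS}$. Adding these bounds and using \eqref{lower}, we arrive at
\[
cL^{h-1}\le\sqrt{S/T}+CS/L+C\big(1+\sqrt{NS}\big)L^{-\alpha/2}.
\]
Write $S=\vartheta L^h$, and recall that $T=L^{2-h}$. The inequality becomes
\[
c\le\sqrt\vartheta+C\vartheta+CL^{1-h-\alpha/2}+C\sqrt{\vartheta N}\,L^{(2-\alpha-h)/2}.
\]
Both powers of $L$ are negative, since $h>2-\alpha$. So $\vartheta$ is bounded below for large $N$, which is the first claim of (ii). If $m(t)^2=o(t^{2/(2-h)})$, summing over $k$ would give $S=o(L^h)$. This proves the second claim.
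\end{proof}

\end{document}
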